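\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ghost-free Scalar Field Assisted $f(R)$ Gravity Inflation:\\ Attainable Spectra and Optimal Bounds on the Tensor-to-Scalar Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which primordial spectra a ghost-free $f(R)$ gravity with a canonical scalar field can produce for a prescribed slow-roll Hubble rate. We work at leading order in the inverse $e$-foldings number $1/N$, in the plateau regime where the tensor tilt is $\mathcal{O}(1/N^2)$. Neither $f$ nor the potential $V$ is fixed in advance, and the isocurvature mode is retained. We obtain the spectrum in closed form and solve the inverse problem: apart from one inequality at the end of inflation, every scalar spectrum is realized, by a model that is unique at this order. Thus the quasi-de Sitter evolution $H=H_0-H_it$ admits $n_s=1-2/N$ and $r=c/N^2$ for every $c>0$, and also any other tilt, whereas the value $c=8$ found by Kleidis and Oikonomou required a ghost. We then find the optimal lower bound on $r$ in terms of the curvature of the potential. For the quasi-de Sitter evolution, the infimum of $N^2r$ is $12$ if $V_{\phi\phi}\geq 3H_i$, about $8.27$ if $V$ is convex, and $12/(1+\pi)$ if $V_{\phi\phi}\geq-3H_i$. It is zero for any smaller lower bound on $V_{\phi\phi}$. An explicit model has the leading-order indices $n_s=0.974$ and $r=0.0020$ at $N=55$.
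\end{abstract}

\maketitle

\section{Introduction}

An early era of accelerated expansion can be driven by a scalar potential or by higher curvature terms, and the $R^2$ model \cite{Starobinsky}, with $n_s\simeq 1-2/N$ and $r\simeq 12/N^2$, has long served as the benchmark for both descriptions. Recent data put this prediction under some pressure. Planck, ACT, SPT and BICEP/Keck together give $n_s=0.9682\pm0.0032$ and $r<0.034$, and the inclusion of DESI moves the tilt to $n_s=0.9728\pm 0.0029$ \cite{Balkenhol}. It is therefore useful to know how far the predictions can move when both mechanisms operate together.

Kleidis and Oikonomou \cite{KO} considered an $f(R)$ gravity with a canonical scalar field, prescribed a quasi-de Sitter Hubble rate, and reconstructed the potential. For $f=R-\alpha R^2$ they found $n_s\simeq 1-2/N$ and $r\simeq 8/N^2$, which suggests that the scalar field can lower $r$ without changing the expansion. As we explain below, their background has $\mathrm{d}f/\mathrm{d}R<0$, so the graviton is a ghost. Moreover, they used single-field formulas for the observational indices, although the theory has two scalar degrees of freedom.

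The $R^2$ model with a scalar field goes back to Refs.~\cite{KLS,GMS}. Its two-field perturbations have been studied for particular potentials, mostly numerically \cite{vdB,Mori,Canko}, and in a single-field approximation in Ref.~\cite{OG}. More recently, $f(R)$ models with a scalar field were reconstructed from Hubble rates fitted to the ACT data by single-field expressions \cite{NOO}. General long-wavelength solutions of two-field slow-roll inflation are available as functionals of the background \cite{MS,STY}. It is also known that isocurvature transfer lowers $r$ \cite{Wands}, in some models drastically \cite{Achucarro,Lorenzoni}, and that vacuum $f(R)$ gravity can be reconstructed from its spectra \cite{Brooker}. To our knowledge, these works do not determine the set of spectra that an $f(R)$ gravity with a scalar field can produce, nor how small $r$ can be for a given type of potential.

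In this paper we answer both questions in the plateau regime, for a general slow-roll Hubble rate. In the next section we reduce the two-field spectrum to one linear first order equation, in which $f$ and $V$ enter only through the ratio of the two kinetic energies. We prove that the map from this ratio to the spectrum is a bijection, and we derive the optimal lower bounds on $r$. We then give explicit quasi-de Sitter models and compare with the data. The backgrounds are exact solutions, while the spectra are calculated at leading order in $1/N$.

Throughout we use the metric formulation of $f(R)$ gravity, reduced Planck units, and the spatially flat line element
\begin{equation}
ds^2=-dt^2+a(t)^2\,d\mathbf{x}^2\, ,
\end{equation}
for which $H=\dot a/a$ and $R=12H^2+6\dot H$.

\section{Slow-roll Ghost-free $f(R)$ Gravity with a Canonical Scalar Field}

\subsection{The Background Evolution}

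We consider the action
\begin{equation}\label{action}
\mathcal{S}=\int d^4x\sqrt{-g}\left(\frac{f(R)}{2}-\frac12 g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-V(\phi)\right) .
\end{equation}
We write $F=f_R$, where a variable used as a subscript denotes a derivative. The field equations are
\begin{align}
V&=3FH^2+3H\dot F-\tfrac12(FR-f)-\tfrac12\dot\phi^2\, ,\label{fr1}\\
\dot\phi^2&=H\dot F-\ddot F-2F\dot H\, ,\label{fr2}\\
0&=\ddot\phi+3H\dot\phi+V_\phi\, .\label{kg}
\end{align}
We require $F>0$, which excludes ghosts, and the usual stability condition $f_{RR}>0$. Our main example is the quasi-de Sitter evolution
\begin{equation}\label{qds}
H=H_0-H_it\, ,\qquad N=\frac{H^2}{2H_i}\, ,\qquad \epsilon_1\equiv-\frac{\dot H}{H^2}=\frac{1}{2N}\, ,
\end{equation}
where $N$ counts the remaining $e$-foldings, $dN=-Hdt$. The model $f=R-\alpha R^2$ with $\alpha>0$ has $\dot F=48\alpha H_iH>0$ on this background. Hence the relation $\dot F/(2HF)=-\epsilon_1$ used in Ref.~\cite{KO} can hold only if $F<0$.

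Ghost-free solutions follow from the standard reconstruction procedure. Choose $H(t)>0$ and $F(t)>0$ such that $\dot R<0$, $\dot F<0$ and the right hand side of Eq.~(\ref{fr2}) is positive. Define $f=\int F\,dR$, a monotonic $\phi(t)$ by Eq.~(\ref{fr2}), and $V(\phi)$ by Eq.~(\ref{fr1}). Then $f_{RR}=\dot F/\dot R>0$, and differentiation of Eq.~(\ref{fr1}) gives
\begin{equation}
\frac{d}{dt}\left(\tfrac12\dot\phi^2+V\right)=-3H\left(H\dot F-\ddot F-2F\dot H\right)=-3H\dot\phi^2\, ,
\end{equation}
which is Eq.~(\ref{kg}). So the chosen Hubble rate is an exact solution.

To make the large-$N$ limit precise, we introduce a small parameter $\delta$, put $x=\delta N$, and consider backgrounds of the form
\begin{equation}\label{class}
H^2=H_1^2\,h(x)\, ,\qquad F=F_1\,h(x)\,e^{\delta g(x)}\, .
\end{equation}
Here $H_1$ and $F_1$ are positive constants, $h$ and $g$ are smooth on an interval $0<x<X$, $h_x>0$, and $h\to0$ as $x\to0$. Thus $\epsilon_1=\delta\hat\epsilon$ with $\hat\epsilon=h_x/(2h)$, and Eq.~(\ref{qds}) corresponds to $h=x$. All estimates in $\delta$ are uniform on compact subsets of $(0,X)$, and smooth corrections of order $\delta$ to $g$ do not affect the results.

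With $y=d\ln F/dN$, Eq.~(\ref{fr2}) reads
\begin{equation}\label{ray}
\frac{\dot\phi^2}{FH^2}=2\epsilon_1-y-\epsilon_1y-y^2-\frac{dy}{dN}\, .
\end{equation}
This explains the form (\ref{class}). At leading order in slow-roll, the left hand side is bounded by the modulus of the tensor tilt $n_T$. Hence any slow-roll background with $n_T=\mathcal{O}(\delta^2)$, as in the $R^2$ model, has $d\ln(F/H^2)/dN=\mathcal{O}(\delta^2)$. We call this the plateau regime.

The quantity that will control the spectrum is
\begin{equation}\label{wdef}
w=\lim_{\delta\to0}\frac{4F\dot\phi^2}{3\dot F^2}\, ,
\end{equation}
which is twice the ratio of the kinetic energies of $\phi$ and the scalaron. Substituting $y=2\delta\hat\epsilon+\delta^2g_x$ in Eq.~(\ref{ray}), we obtain
\begin{equation}\label{gw}
g_x=-3\hat\epsilon^2(2+w)-2\hat\epsilon_x\, .
\end{equation}
Therefore any smooth positive $w$ can be prescribed. For small $\delta$ the resulting $F$ meets the conditions of the reconstruction, and yields an exact solution with $F>0$ and $f_{RR}>0$. For given $H$ and $w$, the model is fixed up to the normalization $F_1$, the changes $\phi\to\pm\phi+\mathrm{const}$, and the transfer of a constant between $f$ and $V$.

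We regard $w$ as a function of $h$, and call the model \emph{admissible} if $w$ is smooth and positive for $h>0$ and has a finite positive limit $w_0$ at $h=0$. The last condition says that both fields take part in the end of inflation, so neither is left behind as a curvaton.

\subsection{The Perturbations and the Observational Indices}

In the Einstein frame $\tilde g_{\mu\nu}=Fg_{\mu\nu}$ we set $F=e^{\beta\chi}$, with $\beta=\sqrt{2/3}$. The field space metric is $d\chi^2+d\phi^2/F$, and the potential satisfies
\begin{equation}\label{U}
U=\frac{\tfrac12(FR-f)+V(\phi)}{F^2}\, ,\qquad U_{\chi\phi}=-2\beta U_\phi\, .
\end{equation}
The second relation holds for every $f$ and $V$, and it is the only property of $U$ that we need.

Let a prime denote $d/dn$, with $n=\ln\tilde a$. Then $dn=-(1-y/2)\,dN$ and $\tilde H=H(1-y/2)/\sqrt F$. In the orthonormal frame the field velocity has components $v_1=\chi'$ and $v_2=\phi'/\sqrt F$, which satisfy
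\begin{equation}\label{vel}
-\beta v_1=2\epsilon_1+\mathcal{O}(\delta^2)\, ,\qquad 2v_2^2/v_1^2=w+\mathcal{O}(\delta)\, .
\end{equation}
Each derivative of $v_i$ brings a further factor $\delta$, and $\tilde\epsilon=-\tilde H'/\tilde H=(v_1^2+v_2^2)/2$ is $\mathcal{O}(\delta^2)$. The covariant derivative of a vector is $DQ=(Q_1'+\omega Q_2,\;Q_2'-\omega Q_1)$, with $\omega=\beta v_2/2$.

The field fluctuations on flat slices obey \cite{SS,NS,GNvT}
\begin{equation}\label{ms}
D^2Q+(3-\tilde\epsilon)DQ+K^2Q+\mathcal{M}Q=0\, ,\qquad K=\frac{k}{\tilde a\tilde H}\, ,\qquad \mathcal{M}_{ij}=\frac{\nabla_i\nabla_jU}{\tilde H^2}+\mathcal{O}(\delta^2)\, .
\end{equation}
The remainder in $\mathcal{M}$ consists of the field space curvature term and the gravitational back-reaction, both quadratic in $v$ and $Dv$. For $k=0$, the adiabatic mode $Q=v$ is an exact solution.

By Eq.~(\ref{U}) and $\Gamma^\phi_{\chi\phi}=-\beta/2$, we have $\nabla_\chi\nabla_\phi U=-\tfrac32\beta U_\phi$. The background equation gives $\sqrt F\,U_\phi/\tilde H^2=-3v_2+\mathcal{O}(\delta^2)$. Hence $\mathcal{M}_{12}=9\omega+\mathcal{O}(\delta^2)$. Up to terms $\mathcal{O}(\delta)Q'$ and $\mathcal{O}(\delta^2)Q$, Eq.~(\ref{ms}) becomes
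\begin{align}
Q_1''+3Q_1'+(K^2+\mathcal{M}_{11})Q_1+12\omega Q_2&=0\, ,\nonumber\\
Q_2''+3Q_2'+(K^2+\mathcal{M}_{22})Q_2+6\omega Q_1&=0\, .
\end{align}
The adiabatic mode now fixes the diagonal entries,
\begin{equation}
\mathcal{M}_{11}v_1=-3v_1'-12\omega v_2+\mathcal{O}(\delta^3)\, ,\qquad
\mathcal{M}_{22}v_2=-3v_2'-6\omega v_1+\mathcal{O}(\delta^3)\, .
\end{equation}
In particular $\mathcal{M}=\mathcal{O}(\delta)$, so both fields are light.

Let $\zeta_i=Q_i/v_i$, so that $\zeta_1$ and $\zeta_2$ are the curvature perturbations on slices of uniform $F$ and uniform $\phi$. By Eq.~(\ref{vel}), $-12\omega v_2/v_1=6\epsilon_1w$ and $-6\omega v_1/v_2=6\epsilon_1$, up to $\mathcal{O}(\delta^2)$. The vector $Z=(\zeta_1,\zeta_2)$ therefore satisfies
\begin{equation}\label{Zeq}
Z''+3Z'+K^2Z+6\epsilon_1AZ=\mathcal{O}(\delta)Z'+\mathcal{O}(\delta^2)Z\, ,\qquad
A=\begin{pmatrix}w&-w\\-1&1\end{pmatrix} .
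\end{equation}

For the initial data we use the standard result for light fields in the Bunch-Davies state \cite{SS,NS,GNvT}. Let a star denote horizon crossing. When $K$ has dropped to $\delta$, the matrix of power spectra of $Q$ is $(\tilde H_*/2\pi)^2$ times the identity, with relative error $\mathcal{O}(\delta\ln\delta^{-1})$, and $Q'$ is smaller than $Q$ by a factor $\mathcal{O}(\delta)$.

From then on, $P=Z'$ and $W=Z+Z'/3$ obey
\begin{equation}
P'=-3P+\mathcal{O}(\delta)(|P|+|W|)\, ,\qquad
W'=-2\epsilon_1AW+\mathcal{O}(\delta)|P|+\mathcal{O}(\delta^2)|W|\, .
\end{equation}
By Gronwall's inequality, $|P|+|W|$ stays bounded during $\mathcal{O}(1/\delta)$ $e$-foldings. The first equation then gives $P=\mathcal{O}(\delta)$, so the remainder in the second is $\mathcal{O}(\delta^2)$ and accumulates to $\mathcal{O}(\delta)$. Since $d\ln h/dn=-2\epsilon_1+\mathcal{O}(\delta^2)$, the perturbations converge as $\delta\to0$ to the solution of
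\begin{equation}\label{relax}
h\frac{d\zeta_1}{dh}=w(\zeta_1-\zeta_2)\, ,\qquad h\frac{d\zeta_2}{dh}=\zeta_2-\zeta_1\, .
\end{equation}

The isocurvature perturbation $S=\zeta_1-\zeta_2$ obeys $hS_h=(1+w)S$, so $|S|\leq(h/h_*)|S_*|$ after horizon crossing. Consider the equation
\begin{equation}\label{beq}
h\,b_h=1-(1+w)\,b\, .
\end{equation}
Its nonzero homogeneous solutions diverge at least as $1/h$, so the only solution bounded at $h=0$ is
\begin{equation}\label{bsol}
b(h)=\int_0^1\exp\left(-\int_\tau^1w(h\sigma)\frac{d\sigma}{\sigma}\right)d\tau\, ,\qquad 0<b<1\, .
\end{equation}
By Eqs.~(\ref{relax}) and (\ref{beq}), the combination $\zeta=b\,\zeta_1+(1-b)\,\zeta_2$ is conserved. Since $S\to0$, both $\zeta_1$ and $\zeta_2$ tend to $\zeta$, and the perturbation becomes adiabatic. By leading order we shall mean the limit $\delta\to0$, followed by $h/h_*\to0$ for the final time. As usual, we do not model the last few $e$-foldings and reheating, and we take the adiabatic perturbation to be conserved through them.

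At horizon crossing $\zeta_1$ and $\zeta_2$ are uncorrelated, with spectra $\tilde H^2/(2\pi v_i)^2$, where $v_1^2=6\epsilon_1^2$ and $v_2^2=3w\epsilon_1^2$. The tensor spectrum is $\mathcal{P}_T=2\tilde H^2/\pi^2$. Hence, at leading order and with all quantities evaluated at horizon crossing,
\begin{equation}\label{main}
\mathcal{P}_\zeta=\frac{H^2B}{24\pi^2F\epsilon_1^2}\, ,\qquad
r=\frac{48\,\epsilon_1^2}{B}\, ,\qquad
B=b^2+\frac{2(1-b)^2}{w}\, .
\end{equation}
The corresponding tilts are
\begin{equation}\label{tilts}
n_s=1-\frac{d}{dN}\ln\frac{B}{\epsilon_1^2}\, ,\qquad n_T=-2\tilde\epsilon=-3(2+w)\epsilon_1^2\, .
\end{equation}
For the quasi-de Sitter evolution these become
\begin{equation}\label{qdsindices}
r=\frac{12}{N^2B}\, ,\qquad n_s=1-\frac1N\left(2+\frac{d\ln B}{d\ln N}\right) .
\end{equation}
A single-field treatment would give $r=16\tilde\epsilon=24(2+w)\epsilon_1^2$, which always exceeds the vacuum value $48\epsilon_1^2$. In these ghost-free models, any reduction of $r$ is thus due to the isocurvature mode.

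As a check, take $f=R+R^2/(6M^2)$ with $\lambda=6H_i/M^2<1$. The evolution (\ref{qds}) is then exact for $\dot\phi^2=2H_i(1-\lambda)$ and $V=\tfrac32H_i\phi^2+\mathrm{const}$. Here $w=(1-\lambda)/\lambda$ and $b=\lambda$, so $B=\lambda(2-\lambda)$. Independently, the slow-roll equations of this model are $d(3F/4)/dN=1-V/(3H^2)$ and $d(\phi^2/4)/dN=V/(3H^2)$, so $N=3F/4+\phi^2/4$ on every trajectory. On the present one $3F/4=\lambda N$, and the formula $r=8/(N_\chi^2+FN_\phi^2)$ of Ref.~\cite{SS} gives $r=12/[\lambda(2-\lambda)N^2]$, in agreement with Eq.~(\ref{qdsindices}).

\subsection{Reconstruction from the Scalar Spectrum}

For a given Hubble rate and tensor amplitude, prescribing $\mathcal{P}_\zeta$ is the same as prescribing $B(h)$. Let us find which functions can occur. For an admissible model, Eq.~(\ref{bsol}) gives $b(0)=1/(1+w_0)$. Hence $B$ is smooth and positive for $h>0$ and continuous at $h=0$, with
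\begin{equation}\label{endcond}
0<B(0)=\frac{1+2w_0}{(1+w_0)^2}<1\, .
\end{equation}

Conversely, let $B$ be any function with these properties. Equation (\ref{main}) forces
\begin{equation}\label{wfromB}
w=\frac{2(1-b)^2}{B-b^2}\, ,
\end{equation}
and Eq.~(\ref{beq}) becomes
\begin{equation}\label{inverse}
h\,b_h=G(b,h)\equiv\frac{(1-b)\left[B(h)-1+(1-b)^2\right]}{B(h)-b^2}\, .
\end{equation}
We need a solution in the region $0<b<1$, $b^2<B$. By Eq.~(\ref{endcond}), it must start from $b_0=1-\sqrt{1-B(0)}$. This point lies in the region, and
\begin{equation}
G(b_0,0)=0\, ,\qquad G_b(b_0,0)=-(1-b_0)/b_0<0\, .
\end{equation}

For each small $\eta>0$ there is therefore an $h_\eta>0$ such that $G(b_0-\eta,h)>0>G(b_0+\eta,h)$ for $h\leq h_\eta$. The solutions with $b(h_j)=b_0$, where $h_j\to0$, remain in $[b_0-\eta,b_0+\eta]$ for $h_j\leq h\leq h_\eta$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a solution with $b(0)=b_0$. The difference $\Delta$ of two such solutions obeys $h\Delta_h=-\gamma(h)\Delta$, with $\gamma>0$ near $h=0$. So $|\Delta|$ does not increase from $\Delta(0)=0$, and the solution is unique.

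It remains to show that the solution cannot reach the boundary of the region on a compact interval of positive $h$. First, $G=1-b-wb\leq1-b$, so $h(1-b)$ is non-decreasing and $b$ stays away from $1$. Second, $G(0,h)=1$, so $b$ stays away from $0$. Third, $Y=B-b^2$ satisfies
\begin{equation}
hY_h=hB_h-2b(1-b)+\frac{4b^2(1-b)^2}{Y}\, ,
\end{equation}
which is positive for small $Y$, so $Y$ stays away from $0$. The solution thus exists on the whole range of $h$. Equation (\ref{wfromB}) defines an admissible $w$, for which $b$ is the bounded solution of Eq.~(\ref{beq}). We have proved the following.

\emph{For every Hubble rate of the form (\ref{class}), the map $w\mapsto B$ is a bijection from the admissible functions onto the functions that are smooth and positive for $h>0$ and continuous at $h=0$, with $0<B(0)<1$. The corresponding $f(R)$ and $V(\phi)$ follow from Eqs.~(\ref{inverse}), (\ref{wfromB}), (\ref{gw}), (\ref{fr2}) and (\ref{fr1}).}

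The only restriction concerns the last modes that leave the horizon, so on observable scales the Hubble rate and the scalar spectrum can be chosen independently. For the quasi-de Sitter evolution, take any $c>0$, any real $p$, and any compact window of positive $x=\delta N$ around a pivot value $N_p$. Put $B=(12/c)(N/N_p)^{p-2}$ in the window, and continue it smoothly to a value $B(0)\in(0,1)$. Then, throughout the window,
\begin{equation}\label{anylaw}
n_s=1-\frac pN\, ,\qquad r=\frac{c}{N_p^2}\left(\frac{N_p}{N}\right)^{p} .
\end{equation}
The indices of Ref.~\cite{KO} are the case $(p,c)=(2,8)$, now obtained without a ghost.

\subsection{Optimal Lower Bounds on the Tensor-to-Scalar Ratio}

We next ask what a small $r$ requires of the potential. Differentiation of Eq.~(\ref{kg}) gives $V_{\phi\phi}=-3\dot H-3H\ddot\phi/\dot\phi+\mathcal{O}(\delta^2H^2)$. By Eqs.~(\ref{class}) and (\ref{wdef}), $\dot\phi^2$ is proportional to $w\dot H^2$ at leading order. Combining the two, we find
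\begin{equation}\label{qdef}
q\equiv-\frac{d\ln w}{d\ln h}=1+\frac{H\ddot H}{\dot H^2}+\frac{V_{\phi\phi}}{3\dot H}+\mathcal{O}(\delta)\, .
\end{equation}
For the quasi-de Sitter evolution this reads $V_{\phi\phi}=3H_i(1-q)$.

Suppose that $q\leq\bar q$ from horizon crossing onwards, for a constant $\bar q\geq0$. Then $w(h_*\sigma)\leq w_*\sigma^{-\bar q}$ for $0<\sigma\leq1$, and Eq.~(\ref{bsol}) gives $\bar b(w_*)\leq b<1$, where
\begin{equation}\label{bbar}
\bar b(w)=\int_0^1e^{-w(\tau^{-\bar q}-1)/\bar q}\,d\tau
=1-w\int_0^1\tau^{-\bar q}\,e^{-w(\tau^{-\bar q}-1)/\bar q}\,d\tau\, .
\end{equation}
The second form follows by partial integration, and for $\bar q=0$ the exponential means $\tau^w$. Define
\begin{equation}\label{Bmax}
\bar B(w)=\bar b^2+\frac{2(1-\bar b)^2}{w}\, ,\qquad B_{\max}(\bar q)=\sup_{w>0}\bar B(w)\, .
\end{equation}
At fixed $w_*$, $B$ is a convex function of $b$, so $B\leq\max\{1,\bar B(w_*)\}$. Also $B_{\max}\geq1$, because $\bar b\to1$ as $w\to0$. Therefore
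\begin{equation}\label{bound}
r\geq\frac{48\,\epsilon_1^2}{B_{\max}(\bar q)}\, .
\end{equation}

To see that the constant cannot be improved, take the admissible models
\begin{equation}\label{extremal}
w(h)=w_*\left(\frac{1+\eta}{h/h_*+\eta}\right)^{\bar q} ,\qquad\eta>0\, .
\end{equation}
They have $q\leq\bar q$, and $b(h_*)\to\bar b(w_*)$ as $\eta\to0$ by dominated convergence. Since $w_*$ is arbitrary, the supremum of $B$ is $B_{\max}$.

Let us evaluate this constant. For $\bar q=0$ we have $\bar b=1/(1+w)$ and $\bar B=(1+2w)/(1+w)^2$, so $B_{\max}(0)=1$.

For $\bar q=1$, Eq.~(\ref{bbar}) gives
\begin{equation}
\bar B=(1-wE)^2+2wE^2\, ,\qquad E(w)=e^wE_1(w)=\int_0^\infty\frac{e^{-s}\,ds}{w+s}\, ,
\end{equation}
with $E_1$ the exponential integral. Put $\rho=1/E-w$. From $E_w=E-1/w$ we obtain
\begin{equation}
\bar B=\frac{\rho^2+2w}{(\rho+w)^2}\, ,\qquad \frac{d\bar B}{dw}=2E^2\left(\rho^2-3\rho+1\right) .
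\end{equation}
Jensen's inequality gives $-E_w>E^2$ and $E>1/(1+w)$, so $\rho$ increases strictly from $0$ and remains below $1$. Hence $\bar B$ increases until $\rho=(3-\sqrt5)/2\simeq0.3820$ and decreases afterwards. The power series of $E_1$ gives $E_1(0.08)=2.0269$ and $E_1(0.09)=1.9187$, so $\rho(0.08)=0.3754$ and $\rho(0.09)=0.3863$. The maximum lies between these two points, which implies $1.43<B_{\max}(1)<1.47$. More accurately, it is at $w\simeq0.086$, where $B_{\max}(1)\simeq1.451$.

For $\bar q=2$, the substitution $s=\sqrt w\,(1/\tau-1)$ gives
\begin{equation}
\frac{1-\bar b}{\sqrt w}=\int_0^\infty e^{-s\sqrt w-s^2/2}\,ds<\sqrt{\frac\pi2}\, .
\end{equation}
So $\bar B<1+\pi$, and this value is approached as $w\to0$. Thus $B_{\max}(2)=1+\pi$.

Finally, let $\bar q>2$ and $w<1/2$. For $\tau<w^{1/\bar q}$ the first integrand in Eq.~(\ref{bbar}) is at most $e^{-1/(2\bar q)}$, so $1-\bar b\geq(1-e^{-1/(2\bar q)})\,w^{1/\bar q}$. Then $\bar B$ grows at least as $w^{2/\bar q-1}$ when $w\to0$, and $B_{\max}=\infty$.

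\emph{For every Hubble rate of the form (\ref{class}), the bound (\ref{bound}) is optimal among admissible models with $q\leq\bar q$, and it is positive exactly when $\bar q\leq2$. In particular, for the quasi-de Sitter evolution,}
\begin{equation}\label{table}
\inf N^2r=
\begin{cases}
12\, , & V_{\phi\phi}\geq3H_i\, ,\\
12/B_{\max}(1)\simeq8.27\, , & V_{\phi\phi}\geq0\, ,\\
12/(1+\pi)\simeq2.90\, , & V_{\phi\phi}\geq-3H_i\, ,\\
0\, , & V_{\phi\phi}\geq-3\xi H_i\ \text{ with any fixed }\xi>1\, .
\end{cases}
\end{equation}
Since $B_{\max}(1)<3/2$, no admissible model with a convex potential gives $r=8/N^2$, whatever the choice of $f(R)$.

A higher tilt, as favored by the recent data, does not strengthen the three positive bounds in Eq.~(\ref{table}). Indeed, Eqs.~(\ref{beq}) and (\ref{qdsindices}) give
\begin{equation}\label{nslocal}
N(1-n_s)=2+\frac1B\left[6b(1-b)-2wb^2+2(q-2)\frac{(1-b)^2}{w}\right] ,
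\end{equation}
and the bracket tends to zero along the optimizing sequences for $\bar q=0,1,2$. Lowering $q$ in a narrow interval around $h_*$ preserves $q\leq\bar q$ and changes $w_*$, $b$ and $r$ arbitrarily little, while it lowers Eq.~(\ref{nslocal}) by any desired amount. So these bounds remain optimal when any $n_s=1-p/N$ with $p<2$ is imposed at the pivot scale.

\subsection{Explicit Quasi-de Sitter Models and Confrontation with the Data}

The family (\ref{extremal}) with $\bar q=2$ is elementary. Write it as $w=w_0(1+N/N_0)^{-2}$, with $\delta=1/N_0$. Equation (\ref{gw}) reads $g_x=-(2+3w)/(4x^2)$, and integrates to
\begin{equation}\label{Faxion}
f_R=\mu N\exp\left\{\frac1{2N}+\frac{3w_0}{4}\left[\frac1N+\frac1{N+N_0}-\frac2{N_0}\ln\left(1+\frac{N_0}{N}\right)\right]\right\} ,\qquad N=\frac{R}{24H_i}+\frac14\, ,
\end{equation}
where $\mu$ is a positive constant. At leading order $\dot\phi^2=\tfrac32\mu H_iw$ and $dV/dN=3\dot\phi^2$. Hence $\phi=\phi_0\arctan\sqrt{N/N_0}$, with $\phi_0^2=3\mu w_0N_0$, and up to a constant the potential is that of an axion,
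\begin{equation}
V(\phi)\simeq\tfrac32H_i\phi_0^2\sin^2(\phi/\phi_0)\, .
\end{equation}
For $\mu=4/[3(1+w_0)]$ and $1\ll N\ll N_0$, the model approaches the $R+R^2$ model with a quadratic potential that we used as a check.

In terms of $s=N/(N+N_0)$, partial integration of Eq.~(\ref{bsol}) gives
\begin{equation}
b=1-\frac{w_0(1-s)J}{s}\, ,\qquad B=b^2+\frac{2w_0J^2}{s^2}\, ,\qquad
J(s)=\int_0^s\left(\frac\sigma s\right)^{w_0}e^{w_0(s-\sigma)}d\sigma\, .
\end{equation}
For $N\gg N_0$ we therefore obtain
\begin{equation}
n_s\simeq1-\frac2N\, ,\qquad r\simeq\frac{c}{N^2}\, ,\qquad c=\frac{12}{1+2w_0J(1)^2}\, .
\end{equation}
The quantity $2w_0J(1)^2$ tends to $0$ as $w_0\to0$ and, by Laplace's method, to $\pi$ as $w_0\to\infty$. So this family covers the whole range $12/(1+\pi)<c<12$. For $w_0=1/3$ we have $J(1)\simeq0.869$ and $c\simeq7.98$.

Models with other tilts can also be written in closed form. Put $C(N)=N(1-b)$, so that Eq.~(\ref{beq}) gives $w=NC_N/(N-C)$. Any $C$ for which this $w$ is admissible, with $0<C<N$, yields
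\begin{equation}\label{Dformula}
r=\frac{12}{\mathcal{D}}\, ,\qquad n_s=1-\frac{d\ln\mathcal{D}}{dN}\, ,\qquad
\mathcal{D}=(N-C)^2+\frac{2C^2(N-C)}{NC_N}\, .
\end{equation}
For example, let $C=\tfrac12N_0\tanh(N/N_0)+N/25$. For $N_0=16$ and $N=55$ we have $C=10.183$, $C_N=0.04206$ and $C_{NN}=-2.57\times10^{-4}$. Then $\mathcal{D}\simeq6026$ and $d\mathcal{D}/dN\simeq156.5$, so
\begin{equation}\label{numbers}
n_s\simeq0.974\, ,\qquad r\simeq0.0020\, .
\end{equation}
These are leading-order values, and we have not calculated their finite-$N$ corrections. They agree with the constraints $n_s=0.9728\pm0.0029$ and $r<0.035$ from the CMB and DESI data \cite{Balkenhol}. At the same $N$ and the same order, the $R^2$ model gives $n_s=0.964$ and $r=0.0040$, and the formulas of Ref.~\cite{KO} give $n_s=0.964$ and $r=0.0026$.

\section{Conclusions}

We have characterized the leading-order spectra of ghost-free $f(R)$ gravity with a canonical scalar field, in the plateau regime and with both fields taking part in the end of inflation. The spectrum is given by Eqs.~(\ref{bsol}) and (\ref{main}) for general $f$ and $V$. For a given Hubble rate and tensor amplitude, the models are in one-to-one correspondence with the scalar spectra that satisfy $0<B(0)<1$. The proposal of Ref.~\cite{KO}, that a scalar field can lower $r$ at fixed quasi-de Sitter expansion, can therefore be realized without a ghost, by any factor and with any tilt.

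The amount of the reduction is limited by the curvature of the potential, through the optimal bound (\ref{bound}). For the quasi-de Sitter evolution at $N=55$, the leading-order thresholds are as follows. A value $r<2.7\times10^{-3}$ requires the potential to be concave somewhere along the trajectory, and $r<9.5\times10^{-4}$ requires $V_{\phi\phi}<-3H_i$ somewhere. Experiments that aim at $\sigma(r)\sim10^{-3}$ \cite{Balkenhol} will begin to probe this range.

We have not addressed the next order in $1/N$, which is needed for a precise fit to the data, or the details of reheating. The bispectrum is also of interest. Since the Hubble rate and the power spectra already fix the model, the non-Gaussianity would provide an independent test.

\end{document}
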